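# The obstacle mean-field game with an arbitrary monotone coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomes and Patrizi solved the stationary first-order obstacle mean-field game under growth and convexity restrictions on the coupling and a hypothesis that excludes vacuum. We remove these restrictions. In every dimension, and for every nondecreasing coupling that tends to infinity, there is a solution with Lipschitz value function and bounded density. The proof rests on an interior gradient estimate for the operator $\operatorname{div}\big(f(H(Du,x))H_p(Du,x)\big)$ whose constant is independent of the nondecreasing function $f$. For $C^1$ couplings with positive derivative, we also prove that the density is continuous, including at the boundary of the vacuum. For smooth data, the value function has the optimal regularity $C^{1,1}$ away from the vacuum.

## 1. Introduction

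Let $\mathbb T^N=\mathbb R^N/\mathbb Z^N$. The obstacle mean-field game of [GP] asks for a value function $u$ and a density $\theta$ such that

$$H(Du,x)=g(\theta)\tag{1.1}$$

and, in the sense of distributions,

$$u\le\psi,\qquad \mu:=\gamma+\operatorname{div}(\theta H_p(Du,x))\ge0,\qquad \mu=0\ \text{ in }\{u<\psi\}.\tag{1.2}$$

### 1.1 Previous results

**The Gomes–Patrizi theorem.** In [GP], $H$ is smooth, positive, uniformly convex and of quadratic growth, with $\psi=0$ and $\gamma=1$. The coupling is smooth, $g'>0$, $g(\infty)=\infty$, $g^{-1}(0)>0$, the function $\theta g(\theta)$ is convex, and
$$c\,\theta^{\alpha-1}\le g'(\theta)\le C\theta^{\alpha-1}+C,\qquad 0\le\alpha<\alpha_0(N).$$
Here $\alpha_0(N)<1$ for $N\ge4$, and $\alpha_0(N)\to0$ as $N\to\infty$. These hypotheses force $\theta\ge g^{-1}(0)>0$. The conclusion is that there is a unique solution with $u\in W^{1,\infty}\cap W^{2,2}$ and $\theta\in L^\infty\cap W^{1,2}$.

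**Other work on mean-field games.** Bertucci [B] treated optimal stopping with diffusion. For first-order games without an obstacle, the known results include:

- smooth solutions for logarithmic coupling [E];
- existence in Sobolev classes [CG, FGU] and Sobolev estimates [GM];
- Hölder continuity of $u$ for general stationary systems [ADGU];
- optimal regularity at the vacuum for one-dimensional time-dependent games with power coupling [Mu].

**Gradient bounds.** Put $f=g^{-1}$ and $G'=f$. Then (1.1)–(1.2) is the obstacle problem for $\int G(H(Du,x))-\gamma u$. For power couplings this integrand has standard growth, so removing $\alpha_0$ in that case alone belongs to the classical theory (see [CL]).

For nonstandard growth, see [M, BM, X] for autonomous integrands. The strongest nonautonomous results I know are those of De Filippis and Mingione [DM]. They treat radial integrands $F(x,|Du|)$, including finite towers of exponentials, and obstacles with two weak derivatives. All these works assume quantitative control of the ellipticity ratio, which here restricts $f'$ in terms of $f$.

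**Vacuum.** If $g(0+)>-\infty$, the equation loses all ellipticity on the set $\{p:H(p,x)\le g(0+)\}$. For such equations, continuity of the functions of $Du$ that vanish on the degeneracy set was proved by Santambrogio and Vespri [SV] in the plane, and by Colombo and Figalli [CF] in all dimensions. Strunk [S] allows $x$-dependent integrands. These results have no obstacle, and they require a degeneracy set that is independent of $x$.

### 1.2 New results

Fix $N\ge1$, $q>1$, $\Lambda\geq1$ and $\max\{N,2\}<m<\infty$. Write $\langle p\rangle=(1+|p|^2)^{1/2}$. We assume the following.

**(H)** $H\in C^2(\mathbb R^N\times\mathbb T^N)$, $\ H_{pp}\ge\Lambda^{-1}\langle p\rangle^{q-2}I$, and $|D_p^iD_x^lH|\le\Lambda\langle p\rangle^{q-i}$ for $i+l\le2$.

**(F)** $f:\mathbb R\to[0,\infty)$ is nondecreasing and not identically zero.

**(D)** $\psi$ is Lipschitz, $0\le\gamma\in L^m(\mathbb T^N)$, and $\int\gamma>0$.

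The Hamiltonians of [GP] satisfy (H) with $q=2$. We write (1.1) in the form

$$f(w-)\le\theta\le f(w+)\quad\text{a.e.},\qquad w:=H(Du,x).\tag{1.3}$$

This covers every nondecreasing $g:(0,\infty)\to(-\infty,+\infty]$ with $g\not\equiv+\infty$ and $g(\infty)=\infty$: take $f(t)=\sup(\{0\}\cup\{\theta:g(\theta)\le t\})$. Jumps, flat parts and hard density constraints are allowed. For continuous $g$, (1.3) says that $H=g(\theta)$ on $\{\theta>0\}$ and $H\le g(0+)$ on $\{\theta=0\}$.

A *bounded solution* is a pair $(u,\theta)\in W^{1,\infty}\times L^\infty$ satisfying (1.2) and (1.3). A *finite-energy solution* is a pair with $u\in W^{1,1}$, $u\le\psi$ and $\theta\langle Du\rangle^q\in L^1$ that satisfies (1.3) and

$$\int\theta H_p(Du,x)\cdot D(\varphi-u)\ge\int\gamma(\varphi-u)\quad\text{for all Lipschitz }\varphi\le\psi.\tag{1.4}$$

Bounded solutions satisfy (1.4), because $\varphi-u\le0$ on the support of the measure $\mu$.

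**Theorem 1.** *Assume (H), (F) and (D).*

*(a) There is a bounded solution $(u,\theta)$ such that, for every $k\ge1$ with $f(k)>0$,*
$$\|Du\|_\infty\le C\Big(\|D\psi\|_\infty+k^{1/q}+\big(\|\gamma\|_{L^m}/f(k)\big)^{1/(q-1)}\Big),\qquad C=C(N,q,\Lambda,m).\tag{1.5}$$

*(b) Every finite-energy solution $(\tilde u,\tilde\theta)$ satisfies $\tilde u=u$ a.e. on $\{\gamma>0\}$ and $D\tilde u=Du$ a.e. on $\{\theta+\tilde\theta>0\}$. If $f$ is continuous, then $\tilde\theta=\theta$.*

*(c) Suppose that $f$ is continuous, that $f$ is locally Lipschitz in the open set $\{f>0\}$, and that $\psi\in W^{2,m}$. Then $\theta\in C(\mathbb T^N)$, and $Du$ is locally Hölder continuous in $\{\theta>0\}$.*

*(d) Suppose in addition that $H\in C^3$, $f\in C^2(\{f>0\})$, $\psi\in C^{2,\alpha}$ and $\gamma\in C^{0,\alpha}$ for some $\alpha>0$. Then $u\in C^{1,1}_{\rm loc}(\{\theta>0\})$, and $\theta$ is locally Lipschitz in $\{\theta>0\}$.*

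The hypothesis on $f$ in (c) holds whenever $g\in C^1(0,\infty)$ and $g'>0$, whatever the behaviour of $g$ at $0$. The degeneracy set may move with $x$, shrink to a point, and disappear.

**Corollary 2.** *Let $H>0$ be smooth and satisfy (H), and let $\psi$ and $\gamma>0$ be smooth. Let $g$ be smooth with $g'>0$, $g^{-1}(0)>0$ and $g(\infty)=\infty$. Then (1.1)–(1.2) has a unique finite-energy solution, and $u\in C^{1,1}(\mathbb T^N)$, $\theta\in C^{0,1}(\mathbb T^N)$.*

This follows from Theorem 1 because $\theta\ge g^{-1}(0)>0$. It has weaker hypotheses and a stronger conclusion than the theorem of [GP].

The main new tool is the following a priori estimate.

**Theorem 3.** *Assume (H). Let $f\in C^1(\mathbb R)$ be nonnegative and nondecreasing, and let $k\ge1$ satisfy $f(k)>0$. Let $0<\rho\le1$, $u\in C^1(\overline B_\rho)\cap W^{2,2}(B_\rho)$ and $w=H(Du,x)$. Put*
$$\Gamma=\frac{\rho^{1-N/m}}{f(k)}\,\big\|\operatorname{div}\big(f(w)H_p(Du,x)\big)\big\|_{L^m(\{w>k\})}.$$
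*Then*
$$\sup_{B_{\rho/2}}|Du|\le C\Big(\rho^{-N}\int_{B_\rho}|Du|+k^{1/q}+\Gamma^{1/(q-1)}\Big),$$
*where $C=C(N,q,\Lambda,m)$ is independent of $f$.*

No bound on $f'$, growth condition on $f$, or radial structure is needed. Theorem 3 does not contain the results of [DM], which also cover systems, other structures and rougher coefficients.

The method also applies to the ergodic system of Lasry and Lions [LL].

**Theorem 4.** *Assume (H), (F) and $\inf f<1<\sup f$. There are $\overline H\in\mathbb R$ and $(u,\theta)\in W^{1,\infty}\times L^\infty$ that satisfy (1.3) with $H-\overline H$ in place of $H$, and*
$$\operatorname{div}(\theta H_p(Du,x))=0,\qquad\int\theta=1,\qquad\|Du\|_\infty\le C(N,q,\Lambda).$$
*If $f$ is as in Theorem 1(c), then $\theta$ is continuous.*

Section 7 shows that the regularity in Theorem 1 is sharp. I do not know whether continuity of $f$ alone suffices for continuity of $\theta$.

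**Idea of the proof of Theorem 3.** A Caccioppoli inequality bounds $\int\theta|D^2u|^2$ above one level of $w$ by the mass of agents above a lower level. The continuity equation bounds that mass by the flux through levels that are lower still. Since $f$ is nondecreasing, the density on those last levels is at most the density in the first integral. Hence $f$ cancels.

## 2. A Caccioppoli inequality that does not involve $f'$

In Sections 2 and 3, $f\in C^1$ is nonnegative and nondecreasing, and $u\in C^1\cap W^{2,2}$. We write
$$w=H(Du,x),\qquad b=H_p(Du,x),\qquad\theta=f(w),\qquad j=\theta b.$$
These functions are continuous and belong to $W^{1,2}_{\rm loc}$.

Fix $v\in\mathbb R^N$ and a $C^2$ function $\ell(x)$. Put $z=v\cdot Du-\ell$ and $\partial_v=v\cdot D$. Since $D^2u\,v=Dz+D\ell$, the chain rule gives

$$\partial_vb=H_{pp}Dz+Z,\qquad\partial_vw=b\cdot Dz+Q,\tag{2.1}$$

where $Z=H_{pp}D\ell+H_{px}v$ and $Q=b\cdot D\ell+H_x\cdot v$.

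**Lemma 5.** *Let $\xi\in C^1(\mathbb R)$, and let $\phi$ be Lipschitz with compact support. Suppose that on $O=\{\xi(z)\phi\ne0\}$ we have $\theta>0$ and $H_{pp}(Du,x)\ge M^{-1}I$. Suppose also that $v$, $D\ell$, $D^2\ell$ and the first and second derivatives of $H$ at $(Du,x)$ are bounded by $M$ on $O$. Then, with $\xi$ and $\xi'$ evaluated at $z$,*
$$\int\theta\xi^2\phi^2|Dz|^2\le C\int_O\theta\big(\xi^2|D\phi|^2+(\xi^2+\xi'^2)\phi^2\big)+C\int_O\xi^2\phi^2\frac{(\operatorname{div}j)^2}{\theta},$$
*where $C=C(N,M)$.*

*Proof.* For a compactly supported field $X\in W^{1,2}$ and a function $y\in W^{1,2}_{\rm loc}$, approximation and two integrations by parts give
$$\int\partial_vX\cdot Dy=\int\operatorname{div}X\;\partial_vy.$$
Take $X=\phi^2j$ and $y=\int_0^z\xi^2$. This yields

$$\int\xi^2\phi^2\,\partial_vj\cdot Dz\le C\int\xi^2\big(\phi^2|\operatorname{div}j|+\theta|\phi||D\phi|\big)|Dz|.\tag{2.2}$$

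We have $\partial_v\theta\,\partial_vw=f'(w)(\partial_vw)^2\ge0$. So (2.1) gives, on $O$,

$$\partial_vj\cdot Dz=\theta\,\partial_vb\cdot Dz+\partial_v\theta\,(\partial_vw-Q)\ge M^{-1}\theta|Dz|^2-C\theta|Dz|-Q\,\partial_v\theta.\tag{2.3}$$

On $O$ we also have $|Q|\le C$ and $|\partial_vQ|\le C(1+|D^2u\,v|)\le C(1+|Dz|)$. Integrating the last term of (2.3) by parts,
$$\int\xi^2\phi^2Q\,\partial_v\theta=-\int\theta\,\partial_v(\xi^2\phi^2Q)\le C\int\theta\Big(|\xi\xi'|\phi^2|Dz|+\xi^2|\phi||D\phi|+\xi^2\phi^2(1+|Dz|)\Big).$$
Combine this with (2.2) and (2.3). Every integrand vanishes outside $O$, and Young's inequality completes the proof. ∎

We will take $\ell=L(v,\cdot)$, where $L(v,x)=\max_p\{p\cdot v-H(p,x)\}$. By (H), $H$ is strictly convex in $p$ and

$$H(p,x)\ge c|p|^q-C.\tag{2.4}$$

Hence $H_p(\cdot,x)$ has a $C^1$ inverse $P(\cdot,x)$, and $L\in C^2$ with

$$L_v=P,\qquad L_x=-H_x,\qquad L_{xx}=-H_{xx}+H_{xp}H_{pp}^{-1}H_{px},\tag{2.5}$$

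where the derivatives of $H$ are evaluated at $(P(v,x),x)$. By the definition of $L$,

$$z_v(x):=v\cdot Du(x)-L(v,x)\le w(x),\quad\text{with equality for }v=b(x).\tag{2.6}$$

We also use two standard facts.

**(P)** For compactly supported $\zeta\in W^{1,2}(\mathbb R^N)$, $\ \int\zeta^2\le C_N|\{\zeta\ne0\}|^{2/N}\int|D\zeta|^2$.

**(S)** (Stampacchia's lemma [KS, Ch. II, Lemma B.1].) Let $\omega:[0,1]\to[0,\infty)$ be nonincreasing, with $\omega(t)\le C(t-s)^{-\beta}\omega(s)^{1+\kappa}$ for $s<t$, where $\beta,\kappa>0$. If $\omega(0)$ is small enough in terms of $C,\beta,\kappa$, then $\omega(1)=0$.

From now on, $\kappa=2/N-2/m>0$.

## 3. Proof of Theorem 3

In this section, constants depend only on $N,q,\Lambda,m$.

For $R\ge1$, $0<r\le1$ and $x_0\in\mathbb R^N$, let $\widetilde H(p,x)=R^{-q}H(Rp,x_0+rx)$. Then $\widetilde H$ satisfies (2.4) with the same constants, and

$$\widetilde H_{pp}\ge\Lambda^{-1}(R^{-2}+|p|^2)^{\frac{q-2}2}I,\qquad|D_p^iD_x^l\widetilde H|\le\Lambda(R^{-2}+|p|^2)^{\frac{q-i}2}\quad(i+l\le2).\tag{3.1}$$

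By (2.4), we can fix $a\ge1$ such that $\widetilde H(p,x)\ge3$ whenever $|p|\ge a$.

**Proposition 6.** *There are $R_0\ge1$ and $\varepsilon>0$ with the following property. Let $R\ge R_0$, $f(1)\ge1$ and $u\in C^1(\overline B_1)\cap W^{2,2}(B_1)$. Define $w,b,\theta,j$ using $\widetilde H$. If*
$$u(0)=0,\qquad|Du|\le2^Na,\qquad\int_{B_1}|Du|\le\varepsilon,\qquad\|\operatorname{div}j\|_{L^m(\{w>1\})}\le1,$$
*then $w(0)\le2$.*

*Proof.* We write $H$ for $\widetilde H$, and $L$ for its Legendre transform.

**Step 0: uniform bounds and localization.** Take $R_0$ so large that $H(0,\cdot)\le1/2$. On $\{w>1\}$, convexity gives
$$b\cdot Du\ge w-H(0,x)\ge\tfrac12.$$
Both $|b|$ and $|Du|$ are bounded above. Hence there are constants with $0<c_1\le|b|,|Du|\le C_1$ on $\{w>1\}$. Also $\theta\ge1$ on this set.

Let $\mathcal V=\{v:c_1/2\le|v|\le2C_1\}$. For $v\in\mathcal V$ and $P=P(v,x)$, we have
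$$|v|\le\Lambda(R^{-2}+|P|^2)^{\frac{q-1}2},\qquad|v||P|\ge H(P,x)-H(0,x)\ge c|P|^q-C.$$
After enlarging $R_0$, these give $c\le|P|\le C$. By (2.5) and (3.1), $L_v$, $L_x$ and $L_{xx}$ are bounded on $\mathcal V\times B_1$. So the bounds required in Lemma 5 hold on $\{w>1\}$ for $z=z_v$, uniformly in $v\in\mathcal V$. Moreover $|Dw|\le C(1+|D^2u|)$.

Put $K=2+16C_1$ and
$$V(x)=2+Ku(x)-4|x|^2.$$
Then $|DV|\le C$, and

$$b\cdot DV\ge K/2-8C_1=1\quad\text{on }\{w>1\}.\tag{3.2}$$

By Morrey's inequality, $|u|\le C\|Du\|_{L^{N+1}}\le C\varepsilon^{1/(N+1)}$. For small $\varepsilon$ we therefore have $V\le3-4|x|^2$, so $V_+$ has compact support in $B_1$.

For $0\le s\le1$ define
$$E_s=\{w>1+s\}\cap\{V>s\},\qquad Y(s)=\int_{E_s}(1+|D^2u|^2),\qquad e(s)=|E_s|^{1-2/m}.$$
Then $Y(0)<\infty$ and $|E_0|\le\varepsilon/c_1$. By Hölder's inequality,
$$\int_{E_s}\big(1+|\operatorname{div}j|^2\big)\le Ce(s).$$

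**Step 1: second derivatives are controlled by mass.** We claim that, for $0\le s<s+\delta\le1$,

$$\int_{E_{s+\delta}}\theta\,(1+|D^2u|^2)\le C\delta^{-N-4}\Big(\int_{E_s}\theta+e(s)\Big).\tag{3.3}$$

Choose a smooth $\xi$ with $0\le\xi\le1$ and $|\xi'|\le C/\delta$, equal to $0$ on $(-\infty,1+s]$ and to $1$ on $[1+s+\delta/2,\infty)$. Let $\phi=\min\{1,(V-s)_+/\delta\}$. By (2.6), $\{\xi(z_v)\phi\ne0\}\subset E_s$. Lemma 5 and the bound $|D^2u\,v|\le|Dz_v|+C$ give

$$\int_{E_{s+\delta}}\theta\,\xi(z_v)^2|D^2u\,v|^2\le C\delta^{-2}\Big(\int_{E_s}\theta+e(s)\Big)\qquad(v\in\mathcal V).\tag{3.4}$$

Let $x\in E_{s+\delta}$ and $|v-b(x)|\le c_2\delta$, with $c_2$ small. Then $v\in\mathcal V$. By (2.6) and the bound on $L_v$, we have $z_v(x)\ge w(x)-\delta/2$, so $\xi(z_v(x))=1$.

For every matrix $T$ and every ball $B$ of radius $\tau$, $\int_B|Tv|^2\,dv\ge c_N\tau^{N+2}|T|^2$. Integrating (3.4) over $v\in\mathcal V$ therefore proves (3.3).

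**Step 2: mass is controlled by flux through lower levels.** With the same $\xi$, multiply $\operatorname{div}j$ by $\xi(w)(V-s)_+$ and integrate by parts:
$$\int_{E_s}\theta\,\xi(w)\,b\cdot DV=-\int_{E_s}(V-s)\Big(\theta\,\xi'(w)\,b\cdot Dw+\xi(w)\operatorname{div}j\Big).$$
Where $\xi'(w)\ne0$ we have $\theta\le f(1+s+\delta)$. Using (3.2), we obtain

$$\int_{E_{s+\delta}}\theta\le\frac C\delta\,f(1+s+\delta)\,Y(s)^{1/2}|E_s|^{1/2}+Ce(s).\tag{3.5}$$

**Step 3: cancellation of $f$.** Let $s+2\delta\le1$. On $E_{s+2\delta}$ we have $\theta\ge f(1+s+\delta)\ge1$. Apply (3.3) with $s+\delta$ in place of $s$, insert (3.5), and divide by $f(1+s+\delta)$. With $\beta=2N+10$, this gives
$$Y(s+2\delta)\le C\delta^{-N-5}\big(Y(s)^{1/2}|E_s|^{1/2}+e(s)\big)\le\tfrac12Y(s)+C\delta^{-\beta}e(s).$$

Given $0\le s<t\le1$, set $t_i=s+\tau^i(t-s)$, where $\tau^\beta=2/3$. Then
$$Y(t_i)\le\tfrac12Y(t_{i+1})+C(3/2)^i(t-s)^{-\beta}e(s).$$
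Since $Y$ is bounded, iteration gives

$$Y(t)\le C(t-s)^{-\beta}e(s).\tag{3.6}$$

**Step 4: De Giorgi iteration.** Let $W=\min\{w-1,V\}$, so that $E_s=\{W>s\}$. Put $s'=(s+t)/2$, and apply (P) to $\zeta=\min\{1,(W-s')_+/(t-s')\}$. With (3.6), we get
$$|E_t|\le C|E_s|^{2/N}(t-s)^{-2}Y(s')\le C(t-s)^{-\beta-2}|E_s|^{1+\kappa}.$$
For small $\varepsilon$, (S) gives $|E_1|=0$. The set $E_1$ is open, hence empty. Since $V(0)=2>1$, it follows that $w(0)\le2$. ∎

*Proof of Theorem 3.* Assume that $\Gamma<\infty$ and that the ball is centred at $0$. Let $\Theta\ge1$ be the expression in parentheses in the theorem. Put $d(x)=1-|x|/\rho$, and let $S=\max_{\overline B_\rho}d^N|Du|$ be attained at $x_0$. It suffices to show that $S\le C_*\Theta$ for a large constant $C_*$. Suppose that $S>C_*\Theta$.

Set $r=\rho\,d(x_0)/2$ and $R=|Du(x_0)|/a\ge S/a$. On $B_r(x_0)$ we have $d\ge d(x_0)/2$, and so $|Du|\le2^NaR$. If $C_*\ge aR_0$, then $R\ge R_0$, $R^q\ge k$ and $R^{q-1}\ge\Gamma$. Define
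$$\tilde u(x)=\frac{u(x_0+rx)-u(x_0)}{Rr},\qquad\tilde f(t)=\frac{f(R^qt)}{f(k)}.$$
Then $\tilde f(1)\ge1$, $|D\tilde u|\le2^Na$, and the rescaled flux is $\tilde j(x)=R^{1-q}j(x_0+rx)/f(k)$. Consequently
$$\|\operatorname{div}\tilde j\|_{L^m(\{\tilde w>1\})}\le R^{1-q}\Gamma\le1,\qquad\int_{B_1}|D\tilde u|\le\frac{2^Na}{S\rho^N}\int_{B_\rho}|Du|\le\frac{2^Na}{C_*}.$$
For $C_*\ge2^Na/\varepsilon$, Proposition 6 gives $\tilde w(0)\le2$. But $|D\tilde u(0)|=a$, so $\tilde w(0)\ge3$. This is a contradiction. ∎

## 4. Existence and uniqueness

### 4.1 Approximation

Let $\psi_n,\gamma_n$ be standard mollifications of $\psi,\gamma$. Fix a probability density $\varrho\in C_c^\infty(0,1)$, and put
$$f_n(t)=\frac1n+\int_0^1f\big(\min\{t+s/n,\,n\}\big)\varrho(s)\,ds.$$
The function $f_n$ is smooth, nondecreasing, at least $1/n$, and constant on $[n,\infty)$. Moreover

$$f(t)\le f_n(t)\le f(t+1/n)+1/n\quad(t\le n),\qquad f_n(t)\to f(t+).\tag{4.1}$$

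Let $G_n'=f_n$ and $a_n(p,x)=f_n(H(p,x))H_p(p,x)$. We use a bounded penalization of Lewy–Stampacchia type. Choose
$$M_n>\|\gamma_n+\operatorname{div}a_n(D\psi_n,x)\|_\infty.$$
Then $0<\int\gamma_n<M_n$. Hence the convex functional
$$\int G_n(H(Du,x))-\gamma_nu+M_n(u-\psi_n)_+$$
is coercive on $W^{1,q}(\mathbb T^N)$. A minimizer $u_n$ satisfies

$$-\operatorname{div}a_n(Du_n,x)=\gamma_n-\mu_n,\tag{4.2}$$

where $0\le\mu_n\le M_n$, $\mu_n=0$ on $\{u_n<\psi_n\}$, and $\mu_n=M_n$ on $\{u_n>\psi_n\}$. By monotonicity of $a_n$,
$$0\le\int\big(a_n(Du_n,x)-a_n(D\psi_n,x)\big)\cdot D(u_n-\psi_n)_+=\int\big(\gamma_n+\operatorname{div}a_n(D\psi_n,x)-M_n\big)(u_n-\psi_n)_+.$$
Thus $u_n\le\psi_n$. Since $\int\mu_n=\int\gamma>0$, the contact set $\{u_n=\psi_n\}$ is nonempty.

For fixed $n$, the $C^1$ field $a_n$ satisfies the standard conditions
$$D_pa_n\ge c_n\langle p\rangle^{q-2}I,\qquad|a_n|+|D_xa_n|+\langle p\rangle|D_pa_n|\le C_n\langle p\rangle^{q-1}.$$
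Weak solutions of such equations with bounded right-hand side are bounded and belong to $C^{1,\alpha}\cap W^{2,2}$ ([LU, Ch. 4]; see also [T]). We use this fact only qualitatively. Define $w_n,b_n,\theta_n,j_n$ from $u_n$ and $f_n$ as in Section 2.

### 4.2 Uniform bounds

Let $k\ge1$ satisfy $f(k)>0$. Put $k'=\max\{k,\Lambda(1+\|D\psi\|_\infty^2)^{q/2}\}$, so that $H(D\psi_n,x)\le k'$. Let $n\ge k'$.

Test (4.2) with $u_n-\psi_n$. Convexity of $H$ and monotonicity of $f_n$ give

$$0\ge\int\gamma_n(u_n-\psi_n)=\int j_n\cdot D(u_n-\psi_n)\ge\int f_n(w_n)(w_n-k')\ge f_n(k')\int(w_n-k').\tag{4.3}$$

Thus $\int w_n\le k'$, and (2.4) gives $\int|Du_n|\le C(k')^{1/q}$.

On the contact set $Du_n=D\psi_n$, so $w_n\le k'$ there. Hence $\operatorname{div}j_n=-\gamma_n$ on $\{w_n>k'\}$. Apply Theorem 3, with level $k'$, to the periodic extension of $u_n$ on unit balls. Since $f_n(k')\ge f(k)$, we obtain (1.5) for $u_n$.

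It follows that $Du_n$, $\theta_n$ and $j_n$ are uniformly bounded. So is $u_n$, because it touches $\psi_n$.

### 4.3 Proof of Theorem 1(a)

Along a subsequence, $u_n\to u$ uniformly, while $Du_n\rightharpoonup Du$ and $\theta_n\rightharpoonup\theta$ weakly-* in $L^\infty$. The limit satisfies (1.5) and $u\le\psi$. Let $w=H(Du,x)$ and $b=H_p(Du,x)$.

Uniform convexity of $H$ on bounded sets and monotonicity of $f_n$ give

$$\begin{aligned}j_n\cdot D(u_n-u)&\ge\theta_n(w_n-w)+c\,\theta_n|Du_n-Du|^2\\&\ge f_n(w)(w_n-w)+c\,\theta_n|Du_n-Du|^2\\&\ge f_n(w)\,b\cdot D(u_n-u)+c\,(\theta_n+f_n(w))|Du_n-Du|^2.\end{aligned}\tag{4.4}$$

The integral of the left side equals $\int(\gamma_n-\mu_n)(u_n-u)$, which tends to $0$ because $\|\mu_n\|_{L^1}=\int\gamma$. Also $f_n(w)b$ converges strongly in $L^2$, by (4.1). Therefore

$$(\theta_n+f_n(w))\,|Du_n-Du|^2\to0\tag{4.5}$$

in $L^1$ and, along a further subsequence, almost everywhere.

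In particular $j_n-\theta_nb\to0$ in $L^2$, so $j_n\rightharpoonup\theta b$. Hence $\mu_n\to\mu=\gamma+\operatorname{div}(\theta b)$ in distributions, and $\mu\ge0$. By uniform convergence, $\mu_n$ eventually vanishes on each compact subset of $\{u<\psi\}$. This proves (1.2).

To prove (1.3), take a point where (4.5) holds.

- If $f(w+)>0$, then $w_n\to w$. By (4.1), all limit points of $\theta_n$ lie in $[f(w-),f(w+)]$.
- If $f(w+)=0$, then $\theta_n\to0$. Otherwise $\theta_n\ge c>0$ along a subsequence. Along it $w_n\to w$ by (4.5), which contradicts (4.1).

Fatou's lemma on arbitrary measurable sets now gives (1.3) for the weak limit $\theta$. ∎

### 4.4 Proof of Theorem 1(b)

We use the monotonicity argument of [LL]. The flux $j=\theta b$ is bounded. By mollifying $\psi-\varphi$, we see that (1.4) for $(u,\theta)$ extends to all $\varphi\in W^{1,1}$ with $\varphi\le\psi$. Testing each solution with the other and adding gives
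$$\int(j-\tilde j)\cdot D(u-\tilde u)\le0.$$
The integrand equals
$$(\theta-\tilde\theta)(w-\tilde w)+\theta\,\mathcal B(D\tilde u,Du)+\tilde\theta\,\mathcal B(Du,D\tilde u),$$
where $\mathcal B(p',p)=H(p',x)-H(p,x)-H_p(p,x)\cdot(p'-p)$ is positive for $p'\ne p$.

All three terms are nonnegative. Hence $Du=D\tilde u$ a.e. on $\{\theta+\tilde\theta>0\}$. If $f$ is continuous, (1.3) then gives $\theta=\tilde\theta$.

Now use (1.4) for $u$ with $\varphi=\max\{u,\tilde u\}$, and for $\tilde u$ with $\varphi=u$. Both left sides vanish, so
$$\int\gamma(\tilde u-u)_+\le0,\qquad\int\gamma(u-\tilde u)\le0.$$
Therefore $\int\gamma|u-\tilde u|=0$. ∎

## 5. Continuity of the density

Assume the hypotheses of Theorem 1(c). Constants may now depend on all the data, but not on $n$, which is taken large.

We follow the two-alternative scheme of [Di, CF, S]. The directional derivatives used there are replaced by the functions $z_v$, which follow the moving level sets of $H$.

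Fix $t$ with $f(t)>0$. Then

$$f(t)\le\theta_n\le C\ \text{ and }\ 0\le f_n'(w_n)\le C\ \text{ on }\{w_n>t\},\qquad\|\operatorname{div}j_n\|_{L^m(\{w_n>t\})}\le C.\tag{5.1}$$

The bound on $f_n'$ holds because $f$ is Lipschitz on compact subsets of $[t,\infty)$. For the last bound, note that $\operatorname{div}j_n=-\gamma_n$ off the contact set. Almost everywhere on the contact set $D^2u_n=D^2\psi_n$. So the chain rule gives $|\operatorname{div}j_n|\le C(1+|D^2\psi_n|)$ on its intersection with $\{w_n>t\}$.

We drop the index $n$ for the moment. Let $\mathcal V$ now be a fixed closed ball containing the values of all the $b_n$. Then $w=\max_{v\in\mathcal V}z_v$, and $L(v,\cdot)$ is bounded in $C^2$ for $v\in\mathcal V$.

The identity $\operatorname{div}(\partial_vj-v\operatorname{div}j)=0$ and (2.1) show that $z=z_v$ is a weak solution of

$$\operatorname{div}(A\,Dz+F)=0,\tag{5.2}$$

where
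$$A=\theta H_{pp}+f_n'(w)\,b\otimes b,\qquad F=\theta Z+f_n'(w)\,Q\,b-v\operatorname{div}j.$$
By (5.1), on $\{w>t\}$ we have $cI\le A\le CI$, and $\|F\|_{L^m(\{w>t\})}\le C$. The same holds for $z=\partial_iu$, with $\ell=0$.

**Lemma 7.** *For every $\delta\in(0,1)$ there is $r_*>0$, independent of $n$, such that $\max\{w_n,t\}$ has oscillation at most $2\delta$ on every ball of radius $r_*$.*

*Proof.* Constants may depend on $t$ and $\delta$. Fix a centre, let $r\le1$, and put $S=S(r)=\sup_{B_r}w$. If $S\le t+2\delta$, the oscillation bound holds on $B_r$. So assume $S>t+2\delta$. The constant $\nu>0$ is fixed in the first alternative.

**First alternative:** *for some $v\in\mathcal V$, $\ |\{z_v<S-\delta\}\cap B_{r/2}|\le\nu r^N$.*

Write $z=z_v$. For $0\le s\le1$ put
$$\Sigma_s=\{z<S-(1+s)\delta\}\cap B_{(2-s)r/4}.$$
Let $0\le s<s'\le1$ and $\tau=s'-s$. Choose a smooth $\xi\ge0$, supported in $\big(S-(1+s')\delta,\,S-(1+s)\delta\big)$, with $\int\xi=1$, $\xi\le C/\tau$ and $|\xi'|\le C/\tau^2$. Choose a cutoff $0\le\phi\le1$, supported in $B_{(2-s)r/4}$ and equal to $1$ on $B_{(2-s')r/4}$, with $|D\phi|\le C/(\tau r)$.

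The function $\zeta=\phi\int_z^\infty\xi$ equals $1$ on $\Sigma_{s'}$ and vanishes outside $\Sigma_s$. Where $\xi(z)\ne0$ we have $w\ge z>t$. Lemma 5 and (5.1) therefore give
$$\int|D\zeta|^2\le C\tau^{-4}\big(r^{-2}|\Sigma_s|+|\Sigma_s|^{1-2/m}\big).$$
Let $\omega(s)=r^{-N}|\Sigma_s|$. Since $r\le1$ and $m>N$, (P) yields $\omega(s')\le C\tau^{-4}\omega(s)^{1+\kappa}$.

Fix $\nu$ so small that (S) applies. Then the open set $\Sigma_1$ is empty, that is,
$$S-2\delta\le z\le w\le S\quad\text{in }B_{r/4}.$$
So the oscillation bound holds on $B_{r/4}$.

**Second alternative:** *for every $v\in\mathcal V$, $\ |\{z_v<S-\delta\}\cap B_{r/2}|>\nu r^N$.*

Fix $v$, and let $h=(z_v-S+\delta)_+$ and $y=h^2$. Then $0\le y\le\delta^2$ in $B_r$, and $\{h>0\}\subset\{w>t\}$. Let $\bar A=A$ on $\{h>0\}$ and $\bar A=I$ elsewhere. Testing (5.2) with $2h\varphi$, where $0\le\varphi\in C_c^\infty(B_r)$, gives
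$$\int(\bar A\,Dy+2hF)\cdot D\varphi=-2\int_{\{h>0\}}\varphi\,(A\,Dz_v+F)\cdot Dz_v\le C\int_{\{h>0\}}|F|^2\varphi.$$
Thus $\delta^2-y$ is a nonnegative supersolution of a uniformly elliptic equation. Its right-hand side has the form $\operatorname{div}F_1+F_2$, with $\|F_1\|_{L^m}+\|F_2\|_{L^{m/2}}\le C$.

We apply the weak Harnack inequality [GT, Theorem 8.18], adding a dummy variable if $N=1$. With $\sigma=1-\max\{N,2\}/m>0$, it gives
$$\inf_{B_{r/4}}(\delta^2-y)\ge c\,r^{-N}\int_{B_{r/2}}(\delta^2-y)-Cr^\sigma\ge c\nu\delta^2-Cr^\sigma.$$
Hence there are $r_1\in(0,1]$ and $c'>0$, independent of $n$, $v$ and the centre, such that $z_v\le S-c'$ in $B_{r/4}$ whenever $r\le r_1$. Taking the maximum over $v$ gives
$$S(r/4)\le S(r)-c'.$$

Apply this argument at the radii $r_1,r_1/4,r_1/16,\dots$ Since $w$ is uniformly bounded, the second alternative can occur only a bounded number of times in a row. The oscillation bound therefore holds after a bounded number of steps. ∎

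*Proof of Theorem 1(c).* By Lemma 7, the functions $f(\max\{w_n,t\})$ are equicontinuous for each $t$ with $f(t)>0$.

If $f$ has no zero, take $t<\min H$. Otherwise $f(t)>0$ can be made arbitrarily small, and
$$0\le f(\max\{w_n,t\})-f(w_n)\le f(t).$$
In both cases the functions $f(w_n)$ are equicontinuous. Since $f_n\to f$ locally uniformly, $\theta_n\to\theta$ uniformly. Hence $\theta$ is continuous.

Let $B\Subset\{\theta>0\}$ be a ball. For some $t$ with $f(t)>0$ and all large $n$, we have $w_n>t$ on $B$. So equation (5.2) for $z=\partial_iu_n$ is uniformly elliptic in $B$. The De Giorgi–Nash theorem [GT, Theorem 8.24] and the usual Caccioppoli inequality bound $u_n$ locally in $C^{1,\alpha'}\cap W^{2,2}$, for some $\alpha'>0$. Hence $u\in C^{1,\alpha'}_{\rm loc}(B)\cap W^{2,2}_{\rm loc}(B)$. ∎

## 6. Proofs of Theorem 1(d) and Theorem 4

*Proof of Theorem 1(d).* Given (c), this is the classical argument for the obstacle problem (see [C]). We work locally in $\{\theta>0\}$.

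By the chain rule, $\operatorname{div}j=A:D^2u+A_0$. Here $A=f(w)H_{pp}+f'(w)\,b\otimes b$ is uniformly elliptic, and both $A$ and $A_0$ are Hölder continuous. Let $U=\psi-u\ge0$. Since $D^2U=0$ a.e. on $\{U=0\}$,
$$A:D^2U=h\,\mathbf 1_{\{U>0\}}\quad\text{a.e.},\qquad h=A:D^2\psi+A_0+\gamma,$$
and $h$ is Hölder continuous. By [GT, Lemma 9.16], $U\in W^{2,s}_{\rm loc}$ for all $s<\infty$.

If $U(x_0)=0$, Harnack's inequality [GT, Theorems 9.20 and 9.22] gives $\sup_{B_r(x_0)}U\le Cr^2$ for small $r$. Let $x$ be at a small distance $d>0$ from $\{U=0\}$. The interior Schauder estimate in $B_d(x)$ gives
$$|D^2U(x)|\le C\Big(d^{-2}\sup_{B_d(x)}U+1\Big)\le C.$$
At the remaining points of $\{U>0\}$, the Schauder estimate applies on balls of fixed radius. Thus $D^2u$ is locally bounded, and $\theta=f(H(Du,x))$ is locally Lipschitz. ∎

*Proof of Theorem 4.* There are $t_-<t_+$ with $f_n(t_-)<1<f_n(t_+)$ for all large $n$. Hence $G_n(s)\ge s+c_n|s|-C_n$. So the convex functional
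$$\lambda+\int G_n(H(Du,x)-\lambda)$$
has a minimizer $(u_n,\lambda_n)$ among $\lambda\in\mathbb R$ and $u\in W^{1,q}$ with $\int u=0$. With $\theta_n=f_n(w_n-\lambda_n)$, the minimizer satisfies $\operatorname{div}j_n=0$ and $\int\theta_n=1$. As in Section 4.1, $u_n\in C^1\cap W^{2,2}$.

Testing with $u_n$ as in (4.3), and using $H(0,\cdot)\le\Lambda$, gives $\int w_n\le\Lambda$. Apply Theorem 3 to $f_n(\cdot-\lambda_n)$, with $k=1$, $m=N+2$ and $\Gamma=0$. It gives $\|Du_n\|_\infty\le C(N,q,\Lambda)$.

Since $\int\theta_n=1$, the function $w_n-\lambda_n$ takes a value in $[t_-,t_+]$. So $\lambda_n$ and $\theta_n$ are uniformly bounded, and $\lambda_n\to\overline H$ along a subsequence.

Section 4.3 now applies with $w_n-\lambda_n$ and $w-\overline H$ in place of $w_n$ and $w$. The only change is an error $O(|\lambda_n-\overline H|)$ in (4.4). Section 5 applies, with uniform constants, to the Hamiltonians $H-\lambda_n$. ∎

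## 7. Sharpness

In all the examples $\gamma=1$, so $u$ is unique.

**The condition $g(\infty)=\infty$.** If $g$ is bounded above, (1.1) has no solution when $\min H>\sup g$. So this condition is necessary for solvability for all $H$.

**The conclusion of (c).** Take $\psi=0$ and $H=\frac12|p|^2+\sin2\pi x_1$. The solution is $u=0$, $\theta=f(\sin2\pi x_1)$. If $f$ jumps at $0$, then $\theta$ is discontinuous. If $f=0$ on $(-\infty,0]$ and $f(t)=1/\log(1/t)$ for small $t>0$, which (c) allows, then $\theta$ is not Hölder continuous.

**With vacuum, $u$ need not be $C^1$.** Take $N=1$, $H=p^2/2$, $g(\theta)=\frac12+\theta$ and $\psi=K\cos2\pi x$. By uniqueness, $u$ is even and $j=\frac12(u'^2-1)_+u'$ is odd. The measure $j'=\mu-1$ has total variation at most $2$, so $|j|\le2$. Thus $|u'|$ is bounded independently of $K$.

For large $K$, we get $u(0)\le\psi(\frac12)+C<\psi(0)$. Hence $j=-x$ near $0$. It follows that $u'>1$ just to the left of $0$ and $u'<-1$ just to the right.

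**Without vacuum, $u$ need not be $C^2$ and $\theta$ need not be $C^1$.** Take $N=1$, $H=1+p^2/2$ and $g=\log$. Then $j=J(u')$, where $J(p)=p\,e^{1+p^2/2}$ is an odd diffeomorphism of $\mathbb R$. Define a smooth even periodic $\psi$ by $J(\psi')=-\sin2\pi x$. Let $x_*\in(\frac14,\frac12)$ solve $\sin2\pi x_*=x_*$.

Let $u=\psi$ for $x_*\le|x|\le\frac12$, and extend $u$ continuously by $J(u')=-x$ for $|x|<x_*$. Since $\sin2\pi x>x$ on $(0,x_*)$, we have $u<\psi$ for $|x|<x_*$. Moreover
$$\mu=(1-2\pi\cos2\pi x)\,\mathbf 1_{\{|x|>x_*\}}\ge0.$$
So $u$ is the solution, and both $u''$ and $\theta'$ jump at $x_*$.
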